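\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\title{An Exactly Stable Proton and a High-Quality Axion\\ from Six New Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lepton-flavored $\U(1)_X$ gauge symmetry with a $\Z_9$ remnant makes the proton exactly stable and accommodates neutrino masses, leptogenesis and dark matter. It can also protect a QCD axion, but the existing construction needs at least thirteen new quarks to combine leptogenesis with axion dark matter. We present an anomaly-free model that does so with six. Six is the minimum if all gauge-invariant operators are suppressed by a single scale and the Standard Model Yukawa couplings are renormalizable. We establish the quality of the axion by power counting to all orders in loops and in higher-dimensional operators. The Peccei--Quinn symmetry can break after inflation: each string bounds one domain wall, the new quarks decay long before nucleosynthesis, and QCD remains asymptotically free. The leptogenesis scale is independent of the axion decay constant. The model predicts six long-lived down-type quarks whose geometric mean mass is below about $10\TeV$.
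\end{abstract}

\tableofcontents

\section{Introduction}

How much new matter is needed to protect the axion along with the proton? Both baryon number and the Peccei--Quinn (PQ) symmetry~\cite{PQ} are global symmetries, which quantum gravity is expected to violate. A gauge symmetry can restrict the violation of both.

For the proton an economical solution is known. Davighi, Greljo and Thomsen~\cite{DGT} gauged a combination of baryon number and lepton flavors whose $\Z_9$ remnant allows only $\Delta B=0\pmod 3$ (see also~\cite{BGW}). Greljo, Ponce D\'iaz and Thomsen~\cite{GPT} showed that this model, with two singlet scalars and three right-handed neutrinos, also accounts for neutrino masses, the baryon asymmetry and majoron dark matter. It leaves the strong CP problem open.

Davighi, Greljo and Ponce D\'iaz~\cite{DGP} recently turned the majoron into a KSVZ axion~\cite{KSVZ}, protected in the manner of Barr and Seckel~\cite{BS}. Theirs is the closest work to ours. They construct pre- and post-inflationary models and find restricted regions where leptogenesis coexists with an axion making up all the dark matter, provided the leading PQ-violating operator has dimension $d_{\rm PQ}\ge13$. Their quark masses are renormalizable, so anomaly cancellation requires at least $d_{\rm PQ}$ new flavors.

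Large colored sectors are a general difficulty. They drive the gauge couplings toward Landau poles, and after inflation they must leave neither dangerous relics nor domain walls~\cite{LRS}. Two other recent solutions use ten new quarks with several $\U(1)$ factors~\cite{BKW}, and fifteen or more with an $\SU(\mathcal N)^2$ group~\cite{DDNN}.

In this paper we find the minimal number of quarks. We keep a single $\U(1)_X$ and two scalars, and admit every gauge-invariant operator, suppressed by the Planck scale. Our results are as follows.
\begin{enumerate}
\item[i)] Six new quarks and four neutral Weyl fermions suffice to add a post-inflationary QCD axion to exact proton stability, the seesaw mechanism and thermal leptogenesis. The axion can be all of the dark matter.
\item[ii)] The leading PQ-violating term in the scalar potential has dimension 23. No loop diagram, with any operator insertions, is parametrically larger.
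\item[iii)] With five or fewer new quarks, $\bar\theta$ exceeds its bound by at least eight orders of magnitude unless coefficients are tuned.
\end{enumerate}

The saving comes from generating the quark masses with Planck-suppressed operators. This device goes back to Kim and Nilles~\cite{KN}, and has been used for vector-like matter in supersymmetric axion models~\cite{BM}. Babu, Dutta and Mohapatra~\cite{BDM} used nonrenormalizable masses in a gauged $\U(1)$ model with four quarks. There the mass operators are suppressed by a second scale near the PQ scale, while PQ violation is suppressed by the Planck scale. Our model has no second cutoff. The lower bound in iii) is a quantitative form of Cheung's determinant argument~\cite{Cheung}. The need to control fermion loops in ii) was pointed out by Bonnefoy~\cite{Bonnefoy} and is also addressed in~\cite{DGP}.

Section~\ref{sec:model} defines the model. Sections~\ref{sec:nu} and~\ref{sec:lepto} treat neutrino masses and leptogenesis. Section~\ref{sec:axion} discusses the axion and derives the lower bound, and Section~\ref{sec:defects} covers topological defects. Section~\ref{sec:summary} collects the constraints and predictions, and Section~\ref{sec:conc} concludes. The all-orders argument is in Appendix~\ref{app}.

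\section{A model for proton stability and strong CP}
\label{sec:model}

We write the gauged charge as
\begin{equation}
X=3B+18\,x ,
\end{equation}
where $B$ is baryon number and $x$ is given in Table~\ref{tab:fields}. On the Standard Model (SM) fermions and the right-handed neutrinos $N$, this is the point $(m,n)=(1,12)$ of Ref.~\cite{GPT}. One lepton flavor, $p$, is charged differently from the other two, $q$. As noted there, at this point one scalar $S$ generates all the required Majorana masses. We use the second scalar, $P$, for the axion.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & Fields & $x$ & $\Z_9$\\
\hline
SM quarks & $q_L,\ u_R,\ d_R$ & $0$ & $1$\\
Two lepton flavors & $\ell_q,\ e_q,\ N_q$ & $\frac12$ & $0$\\
One lepton flavor & $\ell_p,\ e_p,\ N_p$ & $-\frac32$ & $0$\\
Scalars & $H,\ S,\ P$ & $0,\ 1,\ 22$ & $0$\\
\hline
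Five new quarks & $D_L,\ D_R$ & $6,\ 10$ & $1$\\
One new quark & $Q_L,\ Q_R$ & $18,\ -2$ & $1$\\
Neutral fermions & $\psi_1,\ \psi_1',\ \psi_2,\ \psi_2'$ & $\frac{137}2,\ -\frac{135}2,\ \frac{103}2,\ -\frac{105}2$ & $0$\\
\hline
\end{tabular}
\caption{Field content. The new quarks transform as $(\mathbf 3,\mathbf 1)_{-1/3}$ and have $B=1/3$. The fields $N$ and $\psi$ are right-handed SM singlets.}
\label{tab:fields}
\end{table}

\paragraph{Anomalies.} The SM fermions and the $N$ are anomaly-free by themselves. Their charges are a combination of baryon number and lepton flavors with $9X_{\rm quark}+\sum_iX_{\ell_i}=9+9+9-27=0$.

For the new quarks, define $A_k=\sum_Lx^k-\sum_Rx^k$. Then $A_0=0$ and
\begin{equation}
A_1=48-48=0,\qquad A_2=504-504=0,\qquad A_3=6912-4992=1920 .
\end{equation}
Since $A_0=A_1=A_2=0$, the common offset $3B$ drops out of every anomaly. The $\SU(3)^2X$, $Y^2X$ and gravitational anomalies are proportional to $A_1$, and the $YX^2$ anomaly to $A_2$. The right-handed singlets have
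\begin{equation}
\sum_\psi x=0,\qquad \sum_\psi x^3=3\,(68^2-52^2)=5760=3A_3 ,
\end{equation}
so they cancel the remaining $X^3$ anomaly.

\paragraph{Proton stability.} The scalars have $X=18$ and $396$. Their vacuum expectation values $\langle S\rangle=v_S/\sqrt2$ and $|\langle P\rangle|=v_P/\sqrt2$ leave $\Z_{18}\cong\Z_9\times\Z_2$ unbroken. All fermions have odd $X$, so the $\Z_2$ is fermion parity. The $\Z_9$ charge of every field equals $3B$, and hence
\begin{equation}
\Delta B=0\pmod 3
\end{equation}
holds exactly.

\paragraph{Masses.} We include all gauge-invariant operators. The nonrenormalizable ones have order-one coefficients in units of $\Lambda=2.435\times10^{18}\GeV$. No bare fermion mass is allowed, and the leading mass terms are
\begin{equation}
\label{eq:L}
\begin{split}
-\mathcal L\supset{}& S^*N_qN_q+S\,N_pN_q+S^*\psi_1\psi_1'+S\,\psi_2\psi_2'\\
&+\frac{S^{*4}}{\Lambda^3}\,\bar D_LD_R+\frac{PS^{*2}}{\Lambda^2}\,\bar Q_LQ_R+\text{H.c.},
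\end{split}
\end{equation}
with coupling matrices left implicit. In terms of $\epsilon=v_S/(\sqrt2\Lambda)$, unit coefficients give
\begin{equation}
\label{eq:masses}
m_D=\epsilon^4\Lambda,\qquad m_Q=\epsilon^2v_P/\sqrt2 .
\end{equation}
Our benchmark is
\begin{equation}
\label{eq:bench}
v_S=5\times10^{14}\GeV,\qquad v_P=10^{11}\GeV .
\end{equation}
It has $\epsilon=1.45\times10^{-4}$, $v_P\sim\epsilon^2\Lambda$, $m_D=1.08\TeV$ and $m_Q=1.49\TeV$. These are running masses at $v_S$. One-loop QCD running with twelve flavors multiplies them by $[\alpha_s(3\TeV)/\alpha_s(v_S)]^{4/3}\simeq2.5$, so the physical masses are about $2.7$ and $3.7\TeV$.

\section{Neutrino masses and mixings}
\label{sec:nu}

The Yukawa matrix $Y$ of $\bar\ell\tilde HN$ is block diagonal in $(p,q)$, and the Majorana matrix has a vanishing $pp$ entry. Both statements hold up to negligible terms of relative order $\epsilon^2$. These are the textures of Ref.~\cite{GPT}, whose prediction of a vanishing $pp$ minor in the light mass matrix therefore carries over. The difference is that every Majorana mass now comes from $S$.

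For leptogenesis we need an explicit parametrization. Rotate the two $N_q$ into $N_a,N_b$ so that only $N_b$ couples to $N_p$. The mass terms are
\begin{equation}
\tfrac12M_1N_a^2+M_{ab}N_aN_b+\tfrac12M_{bb}N_b^2+M_{pb}N_pN_b ,\qquad M_1>0 .
\end{equation}
Let $y_p,y_a,y_b$ be the columns of $Y$. Shifting $N_p$ by a multiple of $N_a$ removes $M_{ab}$, and the seesaw formula becomes
\begin{equation}
\label{eq:seesaw}
m=v^2\left[\frac{y_1y_1^T}{M_1}+\frac{y_py_b^T+y_by_p^T}{M_{pb}}-\frac{M_{bb}}{M_{pb}^2}\,y_py_p^T\right],
\qquad y_1=y_a-\frac{M_{ab}}{M_{pb}}\,y_p .
\end{equation}
Here $v=174\GeV$, and $m$ is the light mass matrix up to a sign and complex conjugation.

Write $vy_1/\sqrt{M_1}=(z,w)$, where $z$ is the $p$ component and $w\in\mathbb C^2$. The $q$ block of $m$ is $ww^T$. For any $z$, the choice of $y_b$ sets $m_{qp}$ and the choice of $M_{bb}$ sets $m_{pp}$. Thus every $m$ with a vanishing $pp$ minor is obtained, and $z$ remains a free complex parameter.

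The minor vanishes for suitable Majorana phases when the three lengths $|U_{pi}|^2/m_i$ form a triangle, where $U$ is the lepton mixing matrix~\cite{GPT}. As an example compatible with oscillation data~\cite{NuFit}, take $p=\mu$, $\theta_{23}=45^\circ$ and $\delta_{\rm CP}=180^\circ$, with
\begin{equation}
|U_{\mu i}|^2\simeq(0.09,\,0.42,\,0.49),\qquad m_i\simeq(2,\,8.9,\,50)\,\mathrm{meV}.
\end{equation}
The lengths are about $(45,47,10)\eV^{-1}$, and the triangle closes. Whatever the Majorana phases, the triangle inequality gives
\begin{equation}
\label{eq:nubounds}
\begin{split}
|m_{pp}|&\ge|U_{p3}|^2m_3-|U_{p2}|^2m_2-|U_{p1}|^2m_1>0.02\eV,\\
|w|^2&\le m_2+(m_3-m_2)(1-|U_{p3}|^2)\simeq0.03\eV .
\end{split}
\end{equation}
The second line follows by evaluating $|e^Tme|$ on unit vectors $e$ with no $p$ component.

\section{Minimal thermal leptogenesis}
\label{sec:lepto}

Take $M_{pb}$ to be the largest Majorana mass. The lightest state then has mass $M_1$ and Yukawa vector $y_1$. Its washout parameter is $\tilde m_1=|z|^2+|w|^2$. The standard hierarchical CP asymmetry~\cite{DI} is, up to an overall sign,
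\begin{equation}
\varepsilon_{\rm CP}=\frac{3M_1}{16\pi v^2}\,\frac{\mathrm{Im}(y_1^\dagger m\,y_1^*)}{y_1^\dagger y_1}
=\frac{3M_1}{16\pi v^2}\,\frac{\mathrm{Im}\left(z^{*2}m_{pp}+2z^*w^\dagger m_{qp}\right)}{|z|^2+|w|^2}.
\end{equation}
Set $|z|^2=0.03\eV$. Choose the phase of $z^2$ so that $z^{*2}m_{pp}$ is imaginary with the required sign, and the sign of $z$ so that the linear term does not oppose it. Equation~\eqref{eq:nubounds} then gives
\begin{equation}
|\varepsilon_{\rm CP}|\gtrsim2\times10^{-5}\,\frac{M_1}{10^{12}\GeV},\qquad 0.03\eV\le\tilde m_1\lesssim0.06\eV .
\end{equation}

In this strong-washout regime the efficiency is $\kappa\simeq0.02\,(0.01\eV/\tilde m_1)^{1.1}$, with an uncertainty of about $50\%$~\cite{BDP}. The new quarks and $P$ raise the number of relativistic degrees of freedom to $g_*\simeq172$. Including this dilution, the baryon-to-photon ratio is
\begin{equation}
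\eta_B\simeq0.96\times10^{-2}\,\frac{106.75}{g_*}\,|\varepsilon_{\rm CP}|\,\kappa\gtrsim3\times10^{-10}\,\frac{M_1}{10^{12}\GeV}.
\end{equation}
The observed value, $6\times10^{-10}$, is reached for $M_1\simeq2\times10^{12}\GeV$. We have used the single-flavor approximation, as is customary above $10^{12}\GeV$. A reheating temperature $T_{\rm RH}\gtrsim M_1/5$ suffices~\cite{BDP}.

All couplings can be perturbative. For example, $M_{pb}=5\times10^{13}\GeV$ and $|M_{bb}|=10^{13}\GeV$ give $|y_p|\simeq0.55$, $|y_b|<0.2$ and $|M_{ab}|<0.1M_{pb}$.

Exchange of the $X$ boson is harmless. With $\sum_fx_f^2\simeq3\times10^3$ for the light Weyl fermions, its rate is roughly $x_N^2\sum_fx_f^2\,M_1^5/(\pi^3v_S^4)\sim10^4\GeV$ at $T=M_1$. The Hubble rate at that time is $2\times10^7\GeV$.

Nothing in this section involves $v_P$, so leptogenesis places no condition on the axion decay constant.

\section{Axion dark matter}
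\label{sec:axion}

\subsection{Axion properties}

The gauge-invariant phase of the scalars is $\theta=\arg(PS^{*22})=a/f_a$. Integrating out the gauge field gives
\begin{equation}
f_a=\frac{v_Pv_S}{\sqrt{v_S^2+22^2v_P^2}}\simeq v_P .
\end{equation}
By Eq.~\eqref{eq:L}, the mass matrix $\mathcal M$ of the new quarks satisfies
\begin{equation}
\label{eq:det}
\det\mathcal M\propto(S^{*4})^5\,PS^{*2}=PS^{*22}.
\end{equation}
Thus $\theta$ couples to the QCD topological charge with coefficient one. The axion has the usual mass, $m_a=57\,\mu\mathrm{eV}\,(10^{11}\GeV/f_a)$~\cite{GHVV}. Its photon coupling is fixed by the anomaly ratio $E/N=2/3$ of down-type quarks.

\subsection{Axion quality}

The lowest $\theta$-dependent term in the scalar potential is
\begin{equation}
\label{eq:V}
V=\eta\,\frac{PS^{*22}}{\Lambda^{19}}+\text{H.c.}=2|\eta|\,\frac{m_Qm_D^5}{\Lambda^2}\cos(\bar\theta+\alpha),
\end{equation}
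where $\bar\theta$ is the effective QCD angle and $\alpha$ is an arbitrary phase. This term is of order $\epsilon^{24}\Lambda^4$.

Operators with fermions have much lower dimension. They could dominate, because loops can divide their coefficients by small masses~\cite{Bonnefoy}. For the charges of Table~\ref{tab:fields} they do not.

\medskip\noindent\textbf{Proposition.} \emph{Count $v_S$ and the $\psi$ masses as $\epsilon\Lambda$, $v_P$ as $\epsilon^2\Lambda$, and the new quark masses as $\epsilon^4\Lambda$. At any loop order, and with any insertions of gauge-invariant operators, the $\theta$-dependent part of the perturbative vacuum energy is $O(\epsilon^{24}\Lambda^4)$, up to logarithms.}
\medskip

The proof is in Appendix~\ref{app}. Loops therefore only renormalize $\eta$.

The leading correction comes from the entries $S^8\bar D_LQ_R/\Lambda^7$ and $S^8\bar Q_LD_R/\Lambda^7$ of $\mathcal M$. Together with the two diagonal masses, they produce $PS^{*22}$ in the one-loop term $\mathrm{tr}(\mathcal M^\dagger\mathcal M)^2$. For unit coefficients this gives $|\delta\eta|\simeq(6/16\pi^2)\ln(v_S^2/m_D^2)\simeq2$. QCD running of the four masses increases it by about a factor of ten. From now on $\eta$ includes these corrections.

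With the topological susceptibility $\chi=(75.5\,\mathrm{MeV})^4$~\cite{GHVV}, the minimum lies at
\begin{equation}
\label{eq:theta}
|\bar\theta|=\frac{2|\eta\sin\alpha|\,m_Qm_D^5}{\chi\Lambda^2}
=1.0\times10^{-14}\,|\eta\sin\alpha|\,\frac{m_Qm_D^5}{\mathrm{TeV}^6}.
\end{equation}
The benchmark has $|\bar\theta|=2.3\times10^{-14}|\eta\sin\alpha|$. It satisfies $|\bar\theta|<10^{-10}$ for every phase as long as $|\eta|<4\times10^3$. This leaves room for the factor $(4\pi)^2$ adopted in Ref.~\cite{GPT}.

\subsection{The minimal number of quarks}
\label{sec:min}

Consider any $\U(1)_X$ extension of the SM with an accidental PQ symmetry and any number of SM-singlet scalars. Assume that:
\begin{enumerate}
\item[a)] the new colored fermions are $n$ Dirac triplets, vector-like under the SM, with a weak doublet counted twice;
\item[b)] the SM quarks have renormalizable Yukawa couplings to one Higgs doublet;
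\item[c)] all gauge-invariant nonrenormalizable operators appear with order-one coefficients, suppressed by one scale $\Lambda\le1.2\times10^{19}\GeV$.
\end{enumerate}
\emph{Then a solution of the strong CP problem requires $n\ge6$.}

To see this, note that by b) the SM quarks contribute neither to the $\SU(3)^2X$ anomaly nor to the PQ anomaly. Cancellation of the first makes $\det\mathcal M$ gauge invariant. The second must be nonzero, so $\det\mathcal M$ carries PQ charge~\cite{Cheung}.

Write $\det\mathcal M=c\,\Lambda^n\Pi$, where $\Pi$ is its largest monomial in the scalars divided by $\Lambda$, and $|c|$ is at most of order one. By c), the potential contains $\eta\Lambda^4\Pi+\text{H.c.}$ The phase of $\Pi$ is $\bar\theta$ plus a constant, and $|\det\mathcal M|=\prod_im_i$. For a small displacement of the minimum,
\begin{equation}
\label{eq:general}
|\bar\theta|\simeq\left|\frac{\eta\sin\alpha}{c}\right|\,\frac{2\Lambda^4}{\chi}\prod_{i=1}^n\frac{m_i}{\Lambda}.
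\end{equation}

Searches for promptly decaying and for long-lived colored particles require physical masses above about $1\TeV$~\cite{ATLAS1,ATLAS2}. Running to high scales lowers a mass by about a factor of three, so $m_i\gtrsim300\GeV$. For $n=5$, Eq.~\eqref{eq:general} gives $|\bar\theta|\gtrsim10^{-2}|\eta\sin\alpha/c|$. For smaller $n$ it is larger still. Meeting the experimental bound would take a tuning of one part in $10^8$, contrary to c). The model of Section~\ref{sec:model} therefore attains the minimum.

For renormalizable masses, $\Pi$ has degree $n$, which is the origin of $n\ge d_{\rm PQ}$. Here each $D$ supplies four powers of $S$. The four-quark model of Ref.~\cite{BDM} lies outside assumption c), and flavored axion models such as~\cite{BCT} lie outside b).

\subsection{Heavy relics}

The new quarks decay through
\begin{equation}
\frac{S^2}{\Lambda^2}\,\bar q_LHQ_R\qquad\text{and}\qquad\frac{S^6}{\Lambda^5}\,\bar D_Ld_R .
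\end{equation}
The first is a Yukawa coupling $y_Q\sim\epsilon^2$. The second mixes $D_R$ with $d_R$ by an angle $\epsilon^6\Lambda/m_D=\epsilon^2$. For generic coefficients, each of the five $D$ eigenstates then inherits a Yukawa coupling $y_D\sim\epsilon^2m_b/v$.

The width into an SM quark and a $W$, $Z$ or Higgs boson is $|y|^2M/(16\pi)$, where $M$ is the physical mass. At the benchmark, $y_Q\sim2\times10^{-8}$ and $y_D\sim3\times10^{-10}$, so
\begin{equation}
\label{eq:tau}
\tau_Q\sim10^{-11}\,\mathrm s,\qquad\tau_D\sim10^{-7}\,\mathrm s .
\end{equation}
The quarks annihilate efficiently into gluons once they are nonrelativistic, and the few survivors decay long before nucleosynthesis. The same small couplings make their flavor-changing effects negligible.

The neutral fermions form two Dirac states of mass $m_\psi\sim v_S/\sqrt2$. No unbroken symmetry stabilizes them. For example, $\bar\ell_p\tilde H\psi_1'P^3$ and $(\psi_1\psi_2')(\bar d_RD_L)P^*$ are allowed. We do not rely on their decay, since they are not produced in the history considered next.

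\section{Topological defects}
\label{sec:defects}

We consider the history in which only the lower of the two symmetry-breaking scales is restored, as in scenario ii) of Ref.~\cite{GPT} (see also~\cite{BKW}). Specifically, we take
\begin{equation}
\label{eq:window}
5\times10^{11}\GeV\lesssim T_{\rm RH}\le T_{\max}\lesssim m_\psi/50\simeq7\times10^{12}\GeV ,
\end{equation}
where $T_{\max}$ is the highest temperature reached. We also assume that the inflationary Hubble rate and the inflaton mass lie well below $m_\psi$.

The field $S$ then keeps its expectation value, and its local strings are inflated away. Thermal pair production of the $\psi$ is suppressed by $e^{-2m_\psi/T}\lesssim e^{-100}$. A portal coupling $|H|^2|P|^2$ of order $0.1$ keeps $P$ in the bath, so the PQ symmetry is restored and breaks again at $T\sim v_P$.

Only global $P$ strings form. By Eq.~\eqref{eq:det}, the QCD angle winds once around each of them, so
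\begin{equation}
N_W=1 .
\end{equation}
Every string bounds a single wall, and the network collapses at the QCD epoch~\cite{VE}.

The theory at these temperatures has one complex PQ scalar, and the universe is radiation dominated. This is the conventional post-inflationary cosmology that Ref.~\cite{LRS} found difficult to reconcile with axion quality, and published simulations apply directly. Reference~\cite{Buschmann} obtains the observed dark matter density for $m_a=40$--$180\,\mu$eV, or $f_a\simeq(0.3$--$1.4)\times10^{11}\GeV$. This range contains our benchmark. Reference~\cite{GHV} favors $m_a\gtrsim0.5\,$meV.

\section{Summary: constraints and projections}
\label{sec:summary}

\paragraph{Allowed scales.} We require physical quark masses above $2\TeV$, or $m_{Q,D}\gtrsim0.8\TeV$. This is a rough criterion modeled on the limit for long-lived gluinos~\cite{ATLAS2}. We have not recast that search. Equation~\eqref{eq:masses} gives
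\begin{equation}
f_a=7\times10^{10}\GeV\;\frac{m_Q}{\mathrm{TeV}}\left(\frac{\mathrm{TeV}}{m_D}\right)^{1/2}.
\end{equation}
Combined with Eq.~\eqref{eq:theta}, this allows decay constants down to
\begin{equation}
f_a\simeq2\times10^{10}\GeV\;|\eta\sin\alpha|^{1/10}.
\end{equation}
The whole range of Ref.~\cite{Buschmann} is open for $|\eta\sin\alpha|\lesssim40$. A mass of $0.5\,$meV needs a coefficient of two to three in the $Q$ mass operator.

The scale $v_S$ is tightly constrained. For $f_a=10^{11}\GeV$ and unit coefficients, it lies between $4.6$ and $7.3\times10^{14}\GeV$. This interval contains the seesaw scale $v^2/m_3\simeq6\times10^{14}\GeV$.

\paragraph{Perturbativity.} With twelve flavors, the one-loop QCD coefficient is $11-\frac23\cdot12=3$. QCD stays asymptotically free, with $\alpha_s^{-1}(\Lambda)\simeq29$. The hypercharge coefficient is $\frac{41}6+\frac83$, which gives $\alpha_Y^{-1}(\Lambda)\simeq43$.

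The coupling $g$ of the charge $X/18$ obeys $dg^{-2}/d\ln\mu\simeq-1.2\times10^4/(8\pi^2)$. For $g=0.015$, the gauge boson has mass $7.5\times10^{12}\GeV$, and $g^{-2}$ falls only from $4400$ to $2500$ between that scale and $\Lambda$.

\paragraph{Colliders.} Setting $n=6$ in Eq.~\eqref{eq:general} bounds the geometric mean of the physical masses:
\begin{equation}
\Big(\prod_{i=1}^6M_i\Big)^{1/6}\lesssim11\TeV\,\left|\frac{c}{\eta\sin\alpha}\right|^{1/6}\left(\frac{|\bar\theta|_{\max}}{10^{-10}}\right)^{1/6}.
\end{equation}
The unknown ratio of coefficients enters only through its sixth root. The quarks thus cannot be decoupled, and better limits on electric dipole moments push their masses down. By Eq.~\eqref{eq:tau}, one quark at the benchmark has a decay length of millimeters. The other five travel tens of meters and would appear as heavy metastable hadrons.

\section{Conclusions}
\label{sec:conc}

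One $\U(1)_X$ gauge symmetry and two scalars can make the proton exactly stable, generate neutrino masses and the baryon asymmetry, and protect a post-inflationary axion that is all of the dark matter. This takes six new quarks, where renormalizable masses required at least thirteen. Under the assumptions of Section~\ref{sec:min}, no model does it with fewer.

The construction has costs. It uses four neutral fermions with large charges, it confines $v_S$ to a narrow range, and it does not explain the hierarchies among the scalar masses. Anomaly cancellation and the selection rule are exact, and the quality bound holds order by order in perturbation theory. The two cosmic abundances rest on published fits and simulations, and we have treated only the thermal history of Eq.~\eqref{eq:window}.

In return, the mechanism that protects the axion becomes testable. It predicts six long-lived quarks at the TeV scale, alongside an axion with $E/N=2/3$ and the neutrino texture of Ref.~\cite{GPT}.

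\appendix

\section{Power counting of the axion potential}
\label{app}

\subsection{Setup}

We follow the effective Lagrangian down in the scale $\mu=\epsilon^r\Lambda$, from $r=1$ to $r=4$, and remove each field at its mass. The mass parameters of $H$ and $P$ are tuned to their physical values. Logarithms and loop factors count as order one. We choose $\langle S\rangle$ real, so that $\theta=\arg P$. Vertices that violate $B$ are set aside until the end.

A term $C\,\mathcal O$ of dimension $\Delta$ has \emph{order} $\omega$ if $|C|\mu^{\Delta-4}=O(\epsilon^\omega)$. Dimensional analysis gives two rules:
\begin{enumerate}
\item[(R1)] A diagram whose internal masses and loop momenta are of order $\mu$ has order equal to the sum of the orders of its vertices. Mass terms with $\omega=0$ are kept in the propagators, and all others are treated as vertices.
\item[(R2)] At fixed $C$, lowering the scale gives $d\omega/dr=\Delta-4$.
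\end{enumerate}

We assign scale-dependent weights $\xi-rh$ as follows:
\begin{equation}
\label{eq:weights}
\begin{array}{c|ccccc|cc}
 & \text{SM quarks} & Q_R & D_L & D_R & Q_L & P\ (r\le2) & e^{i\theta}\ (r\ge2)\\ \hline
\xi & 0 & -2 & 6 & 10 & 18 & 22 & 24\\
h & 0 & 0 & 1 & 2 & 3 & 3 & 4
\end{array}
\end{equation}
The fields $\psi_1,\psi_1',\psi_2,\psi_2'$ occur only at $r=1$, where their weights are $\frac56(68,-68,52,-52)$. All other fields have weight zero, and conjugation reverses the sign. Let $\Phi$ be the total weight of a term. We show that at every scale
\begin{equation}
\label{eq:claim}
\omega\ge|\Phi| .
\end{equation}
The $\theta$-independent vacuum energy plays no role and is ignored.

\subsection{The initial condition}

At $r=1$ we have $\langle S\rangle=\mu$, so an operator of the fundamental Lagrangian has $\omega=\Delta-4$. There are no bare fermion masses, and the scalar masses are at most $\mu$. Hence Eq.~\eqref{eq:claim} holds whenever $\Phi=0$.

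Let an operator contain $n_q$ quark fields, $n_\psi$ fields $\psi$ and $n_P$ fields $P$, conjugates included. Let $x_{\rm tot}$ be their total charge $x$, and let $\Delta_0$ be the dimension of the rest of the operator. The charged fields in the rest are $S$ and the leptons, and each has $|x|$ no larger than its dimension. Gauge invariance therefore implies $|x_{\rm tot}|\le\Delta_0$.

The weight differs from $\frac56x$ by $\frac23$ for $P$, by $\frac5{12}$ for a $\psi$, and by at most $\frac13$ for a quark--antiquark pair. Hence
\begin{equation}
|\Phi|\le\tfrac56\Delta_0+\tfrac23n_P+\tfrac16n_q+\tfrac5{12}n_\psi .
\end{equation}
Since $\Delta=\Delta_0+n_P+\frac32(n_q+n_\psi)$, we obtain $|\Phi|\le\Delta-4$ provided
\begin{equation}
\label{eq:suff}
\Delta_0+2n_P+8n_q+\tfrac{13}2n_\psi\ge24 .
\end{equation}

This is automatic for $n_q+n_\psi\ge4$. Three further cases $(n_q,n_\psi)$ are immediate. Note that an odd $n_\psi$ requires a lepton, so that $\Delta_0\ge\frac32$.
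\begin{itemize}
\item For $(0,0)$, $\Phi\ne0$ requires $n_P\ge1$ and $\Delta_0\ge22$.
\item For $(2,1)$, $\Delta_0\ge\frac32$ is enough.
\item For $(0,3)$, the three fields have total $|x|\ge\frac{69}2$. Thus either $n_P\ge2$ or $\Delta_0\ge\frac{25}2$.
\end{itemize}

There remain $(2,0)$, $(0,2)$ and $(0,1)$. A quark--antiquark pair has $|x|\in\{0,2,4,6,8,10,12,18,20\}$. A pair of $\psi$ fields has $|x|$ within one unit of $0$, $16$, $104$, $120$ or $136$. Using $\Delta_0\ge|x_{\rm tot}|$, the only contents with $\Phi\ne0$ that can violate Eq.~\eqref{eq:suff} are the following, up to conjugation and factors of $|P|^2$. Here $f$ is an SM quark, and $\psi_i$ stands for $\psi_i$ or the conjugate of $\psi_i'$.
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{content} & \text{lower bound on }\Delta_0 & \text{lower bound on }\Delta-4 & |\Phi|\\ \hline
\bar fQ_R & 3 & 2 & 2\\
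\bar D_LD_R & 4 & 3 & 3\\
\bar D_Lf & 6 & 5 & 5\\
\bar Q_LQ_RP & 2 & 2 & 2\\
\bar Q_LfP & 4 & 4 & 4\\
\bar\psi_2\psi_1P^* & 6 & 6 & 17/3\\
\psi_2P^{*2} & 15/2 & 7 & 16/3\\
\psi_1P^{*3} & 3/2 & 2 & 1/3
\end{array}
\end{equation}

Two rows use more than $\Delta_0\ge|x_{\rm tot}|$. In the first row, $\bar fQ_RS^2$ alone is not invariant under both the Lorentz group and $\SU(2)_L$, so $\Delta_0\ge3$. In the sixth, $|x_{\rm tot}|=5$ occurs only when the pair forms a Lorentz vector. The SM-singlet completions with $\Delta_0=5$ are $S^5$ and $S^2\bar N_p\bar N_p$. Neither is a vector, so $\Delta_0\ge6$. Every row satisfies Eq.~\eqref{eq:claim}.

\subsection{Diagrams}

Suppose Eq.~\eqref{eq:claim} holds at some scale. Kinetic terms and order-zero masses then have $\Phi=0$, so propagators conserve weight. The weight of a diagram is thus the sum of the weights of its vertices. By (R1),
\begin{equation}
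\omega=\sum_v\omega_v\ge\sum_v|\Phi_v|\ge|\Phi| .
\end{equation}
Loops and threshold corrections therefore preserve the bound.

At $r=2$ we replace $P$ by $e^{i\theta}$ times a quantity of order $\mu$. This changes neither $\omega$ nor $\Phi$, because $P$ and $e^{i\theta}$ both have weight $16$ there.

\subsection{Lowering the scale}

For $r>1$, let $\xi$ and $h$ denote the totals for a term, so that $\Phi=\xi-rh$. By conjugation we may take $\Phi>0$. By (R2), the bound is preserved if
\begin{equation}
\label{eq:slope}
h\ge4-\Delta .
\end{equation}
Let the term contain $j$ quark--antiquark pairs, so that $\Delta\ge3j$.

If $j=0$, the term has a positive net power of $P$ or of $e^{i\theta}$. In the first case $h\ge3$ and $\Delta\ge1$. In the second, $h\ge4$. Both satisfy Eq.~\eqref{eq:slope}.

Now let $j\ge1$. On the five quark entries of Eq.~\eqref{eq:weights}, $22h-3\xi$ takes the values $0,6,4,14,12$, and it vanishes on $P$. Likewise, $6h-\xi$ takes the values $0,2,0,2,0$, and it vanishes on $e^{i\theta}$. Therefore
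\begin{equation}
\begin{aligned}
(22-3r)\,h&=3\Phi+(22h-3\xi)>-14j &&\quad(1\le r\le2),\\
(6-r)\,h&=\Phi+(6h-\xi)>-2j &&\quad(2\le r\le4).
\end{aligned}
\end{equation}
In both ranges $h>-j$. Since $h$ is an integer, $h\ge1-j$.

This implies Eq.~\eqref{eq:slope} for $j\ge2$, and for $j=1$ with $\Delta\ge4$. The remaining case, $j=1$ and $\Delta=3$, is a mass term joining $D_L$ or $Q_L$ to $d_R$, $D_R$ or $Q_R$. Its $h$ is odd, so $h\ge0$ implies $h\ge1$, as required.

If $\Phi$ vanishes over an interval of $r$, we need only $\omega\ge0$. For $\Delta\ge4$ this follows from (R2). Quark masses have odd $h$ and cannot be of this type. The other terms with $\Delta<4$ are the masses of $P$ and of weight-zero fields, which lie below $\mu$ as long as those fields are kept. This proves Eq.~\eqref{eq:claim}.

\subsection{The vacuum energy}

At $r=4$ we integrate out all remaining fields. A term $Ce^{ik\theta}$ with $k\ne0$ has $\Delta=0$ and $\Phi=8k$. Hence
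\begin{equation}
|C|=O(\mu^4\epsilon^8)=O(\epsilon^{24}\Lambda^4).
\end{equation}

Finally, a $B$-violating operator contains at least nine quarks and one more fermion. It has $\Delta\ge15$, and so $\omega\ge11$ at every scale. A vacuum diagram needs at least two such vertices. Once they are joined, the resulting term has $|C|\mu^\Delta=O(\mu^4\epsilon^{22})$, which is at most of order $\epsilon^{26}\Lambda^4$. Neither lowering $\mu$ nor attaching vertices with $\omega\ge0$ increases this quantity. These contributions are subleading, which completes the proof of the Proposition.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ \textbf{38} (1977) 1440.
\bibitem{DGT} J.~Davighi, A.~Greljo and A.~E.~Thomsen, \emph{Leptoquarks with exactly stable protons}, arXiv:2202.05275.
\bibitem{BGW} K.~S.~Babu, I.~Gogoladze and K.~Wang, \emph{Gauged baryon parity and nucleon stability}, hep-ph/0306003.
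\bibitem{GPT} A.~Greljo, X.~Ponce D\'iaz and A.~E.~Thomsen, \emph{Insights on the cosmic origin of matter from proton stability}, arXiv:2505.18259.
\bibitem{DGP} J.~Davighi, A.~Greljo and X.~Ponce D\'iaz, \emph{Axion quality from exact proton stability}, arXiv:2609.01712.
\bibitem{KSVZ} J.~E.~Kim, Phys.\ Rev.\ Lett.\ \textbf{43} (1979) 103; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B \textbf{166} (1980) 493.
\bibitem{BS} S.~M.~Barr and D.~Seckel, \emph{Planck scale corrections to axion models}, Phys.\ Rev.\ D \textbf{46} (1992) 539.
\bibitem{LRS} Q.~Lu, M.~Reece and Z.~Sun, \emph{The quality/cosmology tension for a post-inflation QCD axion}, arXiv:2312.07650.
\bibitem{BKW} H.~Banks, M.~Kongsore and N.~Weiner, \emph{Big axions}, arXiv:2606.05276.
\bibitem{DDNN} L.~Di Luzio, S.~Di Valeriano, M.~Nardecchia and E.~Nardi, \emph{Reconciling axion quality with post-inflation cosmology}, arXiv:2609.16110.
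\bibitem{KN} J.~E.~Kim and H.~P.~Nilles, Phys.\ Lett.\ B \textbf{138} (1984) 150.
\bibitem{BM} P.~N.~Bhattiprolu and S.~P.~Martin, \emph{High-quality axions in solutions to the $\mu$ problem}, arXiv:2106.14964.
\bibitem{BDM} K.~S.~Babu, B.~Dutta and R.~N.~Mohapatra, \emph{Accidental Peccei--Quinn symmetry from gauged $U(1)$ and a high quality axion}, arXiv:2412.21157.
\bibitem{Cheung} C.~Cheung, \emph{Axion protection from flavor}, arXiv:1003.0941.
\bibitem{Bonnefoy} Q.~Bonnefoy, \emph{Heavy fields and the axion quality problem}, arXiv:2212.00102.
\bibitem{NuFit} I.~Esteban et al., \emph{NuFit-6.0}, arXiv:2410.05380.
\bibitem{DI} S.~Davidson and A.~Ibarra, \emph{A lower bound on the right-handed neutrino mass from leptogenesis}, hep-ph/0202239.
\bibitem{BD P}\label{dummy} M.~Fukugita and T.~Yanagida, \emph{Baryogenesis without grand unification}, Phys.\ Lett.\ B \textbf{174} (1986) 45.
\bibitem{BDP} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher, \emph{Leptogenesis for pedestrians}, hep-ph/0401240.
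\bibitem{GHVV} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, \emph{The QCD axion, precisely}, arXiv:1511.02867.
\bibitem{ATLAS1} ATLAS Collaboration, Phys.\ Rev.\ Lett.\ \textbf{121} (2018) 211801, arXiv:1808.02343.
\bibitem{ATLAS2} ATLAS Collaboration, Phys.\ Rev.\ D \textbf{99} (2019) 092007, arXiv:1902.01636.
\bibitem{BCT} K.~S.~Babu, S.~C.~Chandrasekar and Z.~Tavartkiladze, \emph{Fermion mass hierarchy and a high quality axion from gauged $U(1)$ flavor symmetry}, arXiv:2602.24253.
\bibitem{VE} A.~Vilenkin and A.~E.~Everett, Phys.\ Rev.\ Lett.\ \textbf{48} (1982) 1867.
\bibitem{Buschmann} M.~Buschmann et al., \emph{Dark matter from axion strings with adaptive mesh refinement}, arXiv:2108.05368.
\bibitem{GHV} M.~Gorghetto, E.~Hardy and G.~Villadoro, \emph{More axions from strings}, arXiv:2007.04990.
\end{thebibliography}

\end{document}
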